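\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\title{Optimal decay estimates for large solutions\\
of the Korteweg--de Vries equation with viscous memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-time behaviour of the Korteweg--de Vries equation with a half-order time-derivative, a model for water waves above a viscous boundary layer. Chen, Dumont, Dupaigne and Goubet proved the decay rates $t^{-1/4}$ in $L^2$ and $t^{-1/2}$ in $L^\infty$ for small data and without dispersion, and studied the full equation numerically. We prove these rates for the full equation and for all data in $L^1\cap L^2$, and we identify the asymptotic profile.

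The memory alone is enough to produce the decay. Without diffusion, the same rates hold for all data when the dispersion coefficient is positive, and below a sharp $L^2$ threshold when it is negative. We also treat the Riemann--Liouville version of the model.
\end{abstract}

\section{Introduction and main results}

\subsection{Setting of the problem}

Long waves in shallow water lose energy in the boundary layer at the bottom. This effect is nonlocal, as was already found by Kakutani and Matsuuchi~\cite{KM}. In the models of Liu and Orfila~\cite{LO} and of Dutykh and Dias~\cite{DDi,Du} it takes the form of a memory term. For waves travelling in one direction one arrives at the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
u_t+\partial_t^{1/2}u+u_x+\beta u_{xxx}+uu_x=\mu u_{xx}, & x\in\R,\ t>0,\\
u(0,x)=u_0(x), & x\in\R,
\end{cases}
\end{equation}
where $u$ is real valued and
\[
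\beta\in\R,\qquad \mu\ge0,\qquad (\beta,\mu)\ne(0,0).
\]
The memory term usually carries a coefficient $\sqrt\nu>0$, which we have removed by using $\nu t$ and $\nu x$ as variables. Writing $*$ for the convolution on $(0,t)$, we set
\[
\partial_t^{1/2}u:=\partial_t\big(k*(u-\theta u_0)\big),\qquad k(t):=\frac1{\sqrt{\pi t}} .
\]
Our main concern is $\theta=1$, the Caputo derivative. The choice $\theta=0$ gives the Riemann--Liouville derivative.

The problem of finding the decay rate of the solutions of~\eqref{eq} was taken up by Chen, Dumont, Dupaigne and Goubet~\cite{CDDG}, who solved it for $\beta=0$, $\mu>0$ and small data. As far as we know, for the equation with dispersion, and for large data, the rate has been studied only numerically. Here {\em we solve the problem for every $\beta$, every $\mu>0$ and data of any size}. We also treat {\em the case $\mu=0$}, in which the memory is the only source of dissipation.

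There are two main difficulties. When $\beta\neq0$ there is neither a maximum principle nor an $L^1$ contraction, so the usual route through Nash's inequality is not available. Moreover, the Caputo derivative does not damp functions that are constant in time. Thus, when $\mu=0$, the decay depends on the stationary equation, and it can fail.

\subsection{Notation and structural assumptions}

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\R)$ and $\star$ for the convolution in space. The Fourier transform is $\hat f(\xi):=\int_\R e^{-ix\xi}f(x)\,dx$. The spatial operator in~\eqref{eq} and the symbol of its linear part are
\[
\cN[\phi]:=\phi_x+\beta\phi_{xxx}-\mu\phi_{xx}+\tfrac12(\phi^2)_x,
\qquad
\lambda(\xi):=\mu\xi^2+i(\xi-\beta\xi^3).
\]
A {\em solution} of~\eqref{eq} is a function $u\in C([0,+\infty);L^2(\R))$ that satisfies the Duhamel formula~\eqref{mild} below.

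We call the case $\mu=0<\beta$ {\em resonant}. In this case we put $\xi_0:=\beta^{-1/2}$, and the zero set of $\lambda$ is $Z=\{0,\pm\xi_0\}$. In all other cases $Z=\{0\}$.

Given $A\ge0$, we say that $\cN$ is {\em rigid at level $A$} if for every $B>0$ there is $C>0$ such that
\begin{equation}\label{rigid}
\|\phi\|_\infty\le C\big(\|f\|_2+\|h\|_2\big)^{1/4}
\end{equation}
for all real $\phi$, $f$, $h\in L^2(\R)$ with
\[
\|\phi\|_2\le A,\qquad \|\phi\|_\infty\le B,\qquad \cN[\phi]=f+h_x\quad\text{in the sense of distributions}.
\]
This is a quantitative form of the absence of localized stationary waves. In Section~\ref{sec:app} we determine exactly when it holds.

To describe the asymptotic profile, for $u_0\in L^1(\R)$ we set
\[
\Phi(y):=\frac{e^{-y^2/4}}{\sqrt\pi}\,\chi_{(0,+\infty)}(y),\qquad
M_0:=\int_\R u_0\,dx,\qquad
U_0(t,x):=\frac{M_0}{\sqrt t}\,\Phi\Big(\frac x{\sqrt t}\Big).
\]
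In the resonant case we also set
\[
M_1:=\hat u_0(\xi_0),\qquad
U_1(t,x):=\frac{\Re\big(M_1e^{i\xi_0x}\big)}{\sqrt t}\,\Phi\Big(-\frac x{2\sqrt t}\Big),
\]
while $M_1:=0$ and $U_1:=0$ otherwise.

\subsection{Main results}

We begin with the solvability of the problem.

\begin{theorem}\label{thm:exist}
Let $\theta\in\{0,1\}$ and $u_0\in L^2(\R)$. Then~\eqref{eq} has a unique solution. It satisfies the equation in the sense of distributions, we have $\|u(t)\|_2\le\|u_0\|_2$ for all $t>0$, and $t^{1/3}\|u(t)\|_\infty$ is bounded on bounded time intervals.
\end{theorem}

The central result is that rigidity of the stationary equation forces the optimal decay.

\begin{theorem}\label{thm:main}
Let $\theta=1$ and $u_0\in L^2(\R)$, and assume that $\cN$ is rigid at level $\|u_0\|_2$. Then $\|u(t)\|_2+\|u(t)\|_\infty\to0$ as $t\to+\infty$.

If in addition $u_0\in L^1(\R)$, then
\begin{equation}\label{decay}
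\|u(t)\|_2\le\frac{C}{t^{1/4}}\qquad\text{and}\qquad\|u(t)\|_\infty\le\frac{C}{t^{1/2}}\qquad\text{for all }t\ge1,
\end{equation}
with $C$ depending on $\beta$, $\mu$ and $u_0$. Furthermore,
\begin{equation}\label{profile}
\lim_{t\to+\infty}t^{\frac12\left(1-\frac1p\right)}\,\|u(t)-U_0(t)-U_1(t)\|_p=0\qquad\text{for all }p\in[2,+\infty),
\end{equation}
and
\begin{equation}\label{limit}
\lim_{t\to+\infty}\sqrt t\,\|u(t)\|_2^2=\frac{M_0^2+|M_1|^2}{\sqrt{2\pi}}.
\end{equation}
\end{theorem}

If $(M_0,M_1)\ne(0,0)$, formula~\eqref{profile} bounds the $L^2$ norm of $u(t)$ on $(-\sqrt t,\sqrt t)$ from below by a multiple of $t^{-1/4}$ for large $t$. Hence both rates in~\eqref{decay} are attained.

The Riemann--Liouville derivative also damps constants. The decay is then faster, and no rigidity is needed.

\begin{theorem}\label{thm:RL}
Let $\theta=0$ and $u_0\in L^1(\R)\cap L^2(\R)$. Then
\[
\|u(t)\|_2\le\frac{C}{t^{3/4}}\qquad\text{and}\qquad\|u(t)\|_\infty\le\frac Ct\qquad\text{for all }t\ge1,
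\]
with $C$ depending on $\beta$, $\mu$ and $u_0$. If $M_0\neq0$, then $\liminf_{t\to+\infty}t^{3/4}\|u(t)\|_2>0$.
\end{theorem}

The proof of Theorem~\ref{thm:main} goes as follows. The dissipation due to the memory shows that $u$ is almost constant in time on most long time intervals. Its averages over these intervals almost solve the stationary equation, so they are small by~\eqref{rigid}. This controls $\langle u(t),u_0\rangle$ in the mean. An energy inequality with source term $\langle u(t),u_0\rangle$ then gives a small power of decay for the norm of $u(t)$. Finally, a scalar comparison argument and the Duhamel formula raise this power to the optimal one.

\subsection{Applications}\label{sec:app}

In this section $\theta=1$. The three cases below exhaust the admissible values of $\beta$ and $\mu$.

\paragraph{The case of the equation with diffusion.}
This is the model of~\cite{CDDG}.

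\begin{theorem}\label{thm:visc}
Let $\mu>0$ and $\beta\in\R$. Then $\cN$ is rigid at every level. Consequently \eqref{decay}, \eqref{profile} and~\eqref{limit} hold, with $M_1=0$, for every $u_0\in L^1(\R)\cap L^2(\R)$.
\end{theorem}

\paragraph{The case of gravity waves without diffusion.}
The sign $\beta>0$ corresponds to weak or absent surface tension.

\begin{theorem}\label{thm:grav}
Let $\mu=0$ and $\beta>0$. Then $\cN$ is rigid at every level. Consequently \eqref{decay}, \eqref{profile} and~\eqref{limit} hold for every $u_0\in L^1(\R)\cap L^2(\R)$.
\end{theorem}

Here the solution splits into two parts of comparable size. The half Gaussian $U_0$ spreads to the right. The ripple $U_1$ has fixed crests, and its envelope spreads to the left.

\paragraph{The case of strong surface tension without diffusion.}
For $\beta<0$ there is a solitary wave at rest, namely
\[
Q(x):=-3\sech^2\Big(\frac{x}{2\sqrt{|\beta|}}\Big),\qquad\text{with}\qquad \|Q\|_2^2=24\sqrt{|\beta|}.
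\]

\begin{theorem}\label{thm:cap}
Let $\mu=0$ and $\beta<0$. Then $\cN$ is rigid at level $A$ if and only if $A<\|Q\|_2$. Consequently \eqref{decay}, \eqref{profile} and~\eqref{limit} hold, with $M_1=0$, for every $u_0\in L^1(\R)\cap L^2(\R)$ with $\|u_0\|_2^2<24\sqrt{|\beta|}$. The threshold is sharp, since the solution with $u_0=Q$ is constant in time.
\end{theorem}

\subsubsection{Comparison with the existing literature}

For $\theta=1$, the rates~\eqref{decay} were obtained in~\cite{CDDG} by a fixed point argument, for $\beta=0$, $\mu>0$ and small data. Numerical studies of the full equation can be found in~\cite{CDDG,DDu}. Theorem~\ref{thm:visc} removes the restrictions on the dispersion and on the size of the data, and adds the profile. We know of no earlier decay theorem for the nonlinear problem with $\mu=0$.

For $\theta=0$, decay estimates for the equation without dispersion are in~\cite{Ma,DGM}. Goubet and Manoubi~\cite{GM} studied well-posedness and convergence to equilibrium in the presence of dispersion, and numerical rates are reported in~\cite{DM}. The model of~\cite{KM}, which is nonlocal in space instead of time, is a different equation, whose decay is studied in~\cite{CDG}. We do not consider that model, the Benjamin--Bona--Mahony variant in~\cite{DDu}, or the case $\beta=\mu=0$.

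Concerning the method, comparing a norm of the solution with a scalar barrier goes back, for equations with memory, to Vergara and Zacher~\cite{VZ}. For the sum of a classical and a Caputo derivative this was done by Affili and Valdinoci~\cite{AV}, and the contact point argument in Lemma~\ref{lem:energy} is of the same kind as theirs. The idea of keeping $\langle u(t),u_0\rangle$ in the energy inequality, and bounding it by $\|u(t)\|_\infty\|u_0\|_1$, appears in the recent work of Ignat~\cite{Ig}. He obtains optimal rates for time-fractional convection-diffusion equations, where $\|u(t)\|_\infty$ is controlled by means of the diffusion and of the $L^1$ contraction. For $\mu=0$ we have neither of these tools. We replace them by time averaging, by~\eqref{rigid} and by an analysis of the frequencies $\pm\xi_0$.

\section{Proofs}

The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on $\beta$, $\mu$ and $u_0$, but not on time unless we say so.

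We start with the linear theory. For $0<\tau<t$ and $\Re\lambda\ge0$ let
\[
\rho_1(t,\tau):=\frac{\tau\,e^{-\frac{\tau^2}{4(t-\tau)}}}{2\sqrt\pi\,(t-\tau)^{3/2}},\qquad
\rho_2(t,\tau):=\frac{e^{-\frac{\tau^2}{4(t-\tau)}}}{\sqrt{\pi(t-\tau)}},
\]
\[
r_\theta(t,\lambda):=\int_0^te^{-\lambda\tau}\big(\rho_1+\theta\rho_2\big)(t,\tau)\,d\tau .
\]
The Laplace transforms in $t$ of $\rho_1$ and $\rho_2$ are $e^{-\tau(z+\sqrt z)}$ and $z^{-1/2}e^{-\tau(z+\sqrt z)}$. Hence that of $r_\theta$ is $(1+\theta z^{-1/2})/(z+\sqrt z+\lambda)$, so that
\[
r_1=r_0+k*r_0\qquad\text{and}\qquad r_0+k*r_0+\lambda\,(1*r_0)=1.
\]
It follows that, for continuous $y$ and $g$,
\begin{equation}\label{scalar}
y-y_0+k*(y-\theta y_0)+1*(\lambda y-g)=0\quad\Longleftrightarrow\quad y=r_\theta\,y_0+r_0*g .
\end{equation}
Let $S(t)$ be the Fourier multiplier with symbol $r_\theta(t,\lambda(\xi))$, and define $K(t)$ by $\hat K(t,\xi):=-\frac i2\,\xi\,r_0(t,\lambda(\xi))$. By~\eqref{scalar}, the Duhamel formula for~\eqref{eq} is
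\begin{equation}\label{mild}
u(t)=S(t)u_0+\int_0^tK(t-s)\star u^2(s)\,ds .
\end{equation}
The integral converges in $L^4(\R)$ by~\eqref{short} below. We will also use the function
\[
\ell(t):=r_0(t,0)=e^t\operatorname{erfc}\sqrt t=\frac2{\sqrt\pi}\int_0^{+\infty}e^{-\sigma^2-2\sigma\sqrt t}\,d\sigma ,
\]
which satisfies
\begin{equation}\label{ell}
\ell+k*\ell=1,\qquad \frac c{\sqrt{1+t}}\le\ell(t)\le\frac C{\sqrt{1+t}},\qquad|\ell'(t)|\le\frac C{\sqrt t}.
\end{equation}
In particular $|r_\theta(t,\lambda)|\le r_1(t,0)=1$.

\begin{lemma}\label{lem:symbol}
Let $\Re\lambda\ge0$. For $0<t\le1$ and $\theta\in\{0,1\}$,
\begin{equation}\label{sym1}
|r_\theta(t,\lambda)|\le C\big(1+t^2|\lambda|+t\,\Re\lambda\big)^{\theta-2}.
\end{equation}
For $t\ge1$,
\begin{equation}\label{sym2}
\sqrt t\,|r_0(t,\lambda)|+\Big|r_1(t,\lambda)-\frac1{\sqrt\pi\,(1+\sqrt t\,\lambda)}\Big|\le\frac C{(1+\sqrt t\,|\lambda|)^2}.
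\end{equation}
Finally, if $t\to+\infty$ and $\sqrt t\,\lambda\to i\eta$ with $\eta\in\R$, then
\begin{equation}\label{sym3}
r_1(t,\lambda)\to\hat\Phi(\eta)\quad\text{and}\quad\sqrt t\,r_0(t,\lambda)\to\hat\Psi(\eta),\qquad\text{where }\Psi(y):=\frac y2\,\Phi(y).
\end{equation}
\end{lemma}

\begin{proof}
The functions $\rho_1$ and $\rho_2$ vanish to infinite order at $\tau=t$. Let $t\le1$ and $j\in\{0,1,2\}$. On $(0,t/2)$ their $j$-th derivatives in $\tau$ are bounded by $Ct^{-1/2-j}$. On $(t/2,t)$, writing $t-\tau=t^2\omega$, we have
\[
|\partial_\tau^j\rho_1|\le Ct^{-2-2j}\omega^{-3/2-j}e^{-1/(32\omega)},\qquad
|\partial_\tau\rho_2|\le Ct^{-3}\omega^{-3/2}e^{-1/(32\omega)}.
\]
Therefore $\int_0^t|\partial_\tau^2\rho_1|\,d\tau\le Ct^{-4}$ and $\int_0^t|\partial_\tau\rho_2|\,d\tau\le Ct^{-1}$. Since $\rho_1(t,0)=0$, integration by parts gives
\[
|r_0|\le C(t^2|\lambda|)^{-2}\qquad\text{and}\qquad|r_1-r_0|\le C(t|\lambda|)^{-1}.
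\]
Also,
\[
|r_0|\le Ct^{-3/2}\int_0^{t/2}\tau e^{-\tau\Re\lambda}\,d\tau+e^{-t\Re\lambda/2}\le C(t\,\Re\lambda)^{-2}.
\]
Together with $|r_\theta|\le1$, these bounds prove~\eqref{sym1}.

For $t\ge1$ we substitute $\tau=\sqrt t\,\sigma$ and put $\zeta:=\sqrt t\,\lambda$ and $\alpha:=1-\sigma/\sqrt t$. Then
\[
\sqrt t\,r_0=\int_0^{\sqrt t}e^{-\zeta\sigma}\,\frac{\sigma e^{-\sigma^2/(4\alpha)}}{2\sqrt\pi\,\alpha^{3/2}}\,d\sigma,\qquad
r_1-r_0=\int_0^{\sqrt t}e^{-\zeta\sigma}\,\frac{e^{-\sigma^2/(4\alpha)}}{\sqrt{\pi\alpha}}\,d\sigma .
\]
If $\alpha\le1/2$, then $\sigma\ge1/2$. Hence the two fractions, together with their first two derivatives in $\sigma$, are bounded by $Ce^{-\sigma^2/8}$. Their values at $\sigma=0$ are $0$ and $\pi^{-1/2}$. Two integrations by parts give~\eqref{sym2} for $|\zeta|\ge1$, and the case $|\zeta|\le1$ is clear. The limits~\eqref{sym3} follow by dominated convergence.
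\end{proof}

For $N\in(0,+\infty]$, let $P_N$ be the projection onto the frequencies $|\xi|\le N$. Let
\[
\Omega:=\Big\{\tfrac34\xi_0<|\xi|<\tfrac54\xi_0\Big\}\quad\text{in the resonant case},\qquad\Omega:=\emptyset\quad\text{otherwise}.
\]
We denote by $\Pi$ the projection onto the frequencies in $\Omega$, and we set $K_1:=\Pi K$ and $K_0:=K-K_1$. Notice that
\begin{equation}\label{lambda}
|\lambda(\xi)|\ge c\dist(\xi,Z)\quad\text{on }\R,\qquad\qquad|\lambda(\xi)|\ge c\,|\xi|\quad\text{on }\R\setminus\Omega .
\end{equation}

\begin{lemma}\label{lem:kernel}
For $0<t\le T$, with $C$ depending on $T$ but not on $N$,
\begin{equation}\label{short}
\|r_\theta(t,\lambda(\cdot))\|_2\le Ct^{-1/3},\qquad\|\hat K(t)\|_\infty\le Ct^{-2/3},\qquad\|P_NK(t)\|_4\le Ct^{-17/18}.
\end{equation}
For $t\ge1$,
\begin{equation}\label{long0}
\|r_\theta(t,\lambda(\cdot))\|_2\le Ct^{-1/4},\qquad\|K_0(t)\|_2+\|K_0(t)\|_4\le Ct^{-5/4}.
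\end{equation}
For $t>0$ and $p\in[2,+\infty]$,
\begin{equation}\label{long1}
\|K_1(t)\|_p\le C(1+t)^{-1+\frac1{2p}}.
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge1$, by~\eqref{sym2} and~\eqref{lambda},
\[
|r_\theta|\le\frac C{1+\sqrt t\dist(\xi,Z)},\qquad
|\hat K_0|\le\frac{Ct^{-1}}{1+\sqrt t\,|\xi|},\qquad
|\hat K_1|\le\frac{Ct^{-1/2}}{(1+\sqrt t\dist(\xi,Z))^2}.
\]
Also, $|\hat K_1|\le C\chi_\Omega$ for all $t$. The Hausdorff--Young inequality now gives~\eqref{long0}, \eqref{long1}, and~\eqref{short} for $1\le t\le T$.

Let $t\le1$. If $\mu>0$, then~\eqref{sym1} yields $|r_\theta|\le C(1+t\xi^2)^{\theta-2}$. The three norms in~\eqref{short} are then at most $Ct^{-1/4}$, $Ct^{-1/2}$ and $Ct^{-7/8}$, which suffices.

If $\mu=0$, then $|r_\theta|\le C(1+t^2|\xi|^3)^{\theta-2}$. This gives the first two bounds in~\eqref{short}, as well as $\|P_NK(t)\|_2\le Ct^{-1}$. We now use van der Corput's lemma~\cite[Chapter~VIII]{St}: if $\varphi$ is real and $|\varphi''|\ge\delta>0$ on an interval $I$, then $|\int_Ie^{i\varphi}\psi|\le C\delta^{-1/2}(\sup_I|\psi|+\int_I|\psi'|)$. Applying it on dyadic intervals and summing, we find
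\[
\sup_{y\in\R}\Big|\int_{|\xi|\le\Lambda}\xi\,e^{i(y\xi+\beta\tau\xi^3)}\,d\xi\Big|\le C\Lambda^{1/2}\tau^{-1/2}\qquad\text{for all }\Lambda,\tau>0.
\]
Moreover $\int_0^t\rho_1\tau^{-1/2}\,d\tau\le Ct^{-1/2}$. We use this for $|\xi|\le\min\{\Lambda,N\}$, and the bound $|\hat K|\le Ct^{-4}|\xi|^{-5}$ for $|\xi|>\Lambda$, to obtain
\[
\|P_NK(t)\|_\infty\le C\big(\Lambda^{1/2}t^{-1/2}+t^{-4}\Lambda^{-4}\big).
\]
The choice $\Lambda:=t^{-7/9}$ gives $Ct^{-8/9}$. Interpolation with the $L^2$ bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $u_0\in L^1(\R)\cap L^2(\R)$. For $t\ge1$,
\begin{equation}\label{lin}
\|S(t)u_0\|_2\le Ct^{\frac\theta2-\frac34},\qquad\|S(t)u_0\|_\infty\le Ct^{\frac\theta2-1}.
\end{equation}
If $\theta=1$, then as $t\to+\infty$
\begin{equation}\label{linprof}
\|(I-\Pi)S(t)u_0-U_0(t)\|_2+\|\Pi S(t)u_0-U_1(t)\|_2=o(t^{-1/4}).
\end{equation}
Moreover,
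\begin{equation}\label{left}
\|K_1(t)\|_{L^2(0,+\infty)}=o(t^{-3/4}).
\end{equation}
\end{lemma}

\begin{proof}
Since $\hat u_0$ is bounded, \eqref{sym2} and~\eqref{lambda} give all of~\eqref{lin} except the $L^\infty$ bound for $\theta=1$. For the latter, let $\e:=t^{-1/2}$. By~\eqref{sym2}, the symbol $r_1(t,\lambda(\xi))$ differs from $k(t)/(\e+\lambda(\xi))$ by a function with $L^1$ norm at most $Ct^{-1/2}$. Near $\zeta\in Z$ we have
\[
\lambda(\xi)=ia_\zeta(\xi-\zeta)+O(|\xi-\zeta|^2),\qquad\text{with}\quad a_0=1,\quad a_{\pm\xi_0}=-2 .
\]
Since $|\e+\lambda|\ge|\lambda|$, it follows from~\eqref{lambda} that
\[
\Big|\frac1{\e+\lambda(\xi)}-\sum_{\zeta\in Z}\frac1{\e+ia_\zeta(\xi-\zeta)}\Big|\le\frac C{1+|\xi|}.
\]
Each term of the sum is the Fourier transform of $|a_\zeta|^{-1}e^{i\zeta x-\e x/a_\zeta}\chi_{\{x/a_\zeta>0\}}$, whose modulus is at most $1$. Hence $\|S(t)u_0\|_\infty\le Ct^{-1/2}(\|u_0\|_1+\|u_0\|_2)$.

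To prove~\eqref{linprof}, observe that
\[
\hat U_0=\hat u_0(0)\,\hat\Phi(\sqrt t\,\xi),\qquad
\hat U_1=\sum_{\zeta\in Z\setminus\{0\}}\hat u_0(\zeta)\,\hat\Phi\big(a_\zeta\sqrt t\,(\xi-\zeta)\big).
\]
Let $\Omega_0:=\R\setminus\Omega$, and let $\Omega_{\pm\xi_0}$ be the components of $\Omega$. For $\zeta\in Z$ we view $\chi_{\Omega_\zeta}(\xi)\,r_1(t,\lambda(\xi))\,\hat u_0(\xi)$ as a function of $\eta:=\sqrt t\,(\xi-\zeta)$. It is bounded by $C/(1+|\eta|)$, and by~\eqref{sym3} it tends pointwise to $\hat u_0(\zeta)\hat\Phi(a_\zeta\eta)$. Thus it converges in $L^2(d\eta)$, and Plancherel's theorem gives~\eqref{linprof}.

In the resonant case, the same argument applied to $\sqrt t\,\hat K_1$ shows that $\sqrt t\,K_1(t)$ is within $o(t^{-1/4})$ in $L^2$ of
\[
\frac{\xi_0\sin(\xi_0x)}{2\sqrt t}\,\Psi\Big(-\frac x{2\sqrt t}\Big).
\]
This function vanishes for $x>0$, which proves~\eqref{left}.
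\end{proof}

We now construct the solution. Let $y$ be a scalar or Hilbert space valued function, continuous on $[0,T]$ and of class $C^1$ on $(0,T]$, with $|y'(t)|\le Ct^{-1/2}$. We set $\cD y:=(y+k*y)'$. An integration by parts and~\eqref{ell} give
\begin{equation}\label{D}
\cD y(t)=y'(t)+k(t)y(t)+\int_0^t|k'(t-s)|\,\big(y(t)-y(s)\big)\,ds
\end{equation}
and
\begin{equation}\label{Dinv}
\ell*\cD y=y-\ell\,y(0).
\end{equation}
With $u\in C([0,+\infty);L^2(\R))$ we associate the energy and the dissipation
\[
E(t):=\|u(t)\|_2^2,\qquad\Gamma(t):=\int_0^t|k'(t-s)|\,\|u(t)-u(s)\|_2^2\,ds .
\]

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
For $N<+\infty$, the map $P_N\cN$ is Lipschitz continuous on bounded subsets of the real Hilbert space $P_NL^2(\R)$. Hence the Volterra equation
\[
u^N=\big(\theta+(1-\theta)\ell\big)P_Nu_0-\ell*P_N\cN[u^N]
\]
has a continuous local solution, which can be continued as long as it is bounded. By~\eqref{ell}, $u^N$ has the regularity required for~\eqref{D}. By~\eqref{scalar} with $\lambda=0$,
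\begin{equation}\label{intN}
u^N-P_Nu_0+k*(u^N-\theta P_Nu_0)+1*P_N\cN[u^N]=0,
\end{equation}
that is, $\cD u^N+P_N\cN[u^N]=\theta kP_Nu_0$. We take the scalar product with $2u^N$. Using~\eqref{D}, the identity $2\langle a,a-b\rangle=\|a\|_2^2-\|b\|_2^2+\|a-b\|_2^2$ and the fact that $\langle\cN[u^N],u^N\rangle=\mu\|u^N_x\|_2^2\ge0$, we get
\begin{equation}\label{energy}
\cD E^N+kE^N+\Gamma^N\le2\theta k\,\langle u^N,u_0\rangle ,
\end{equation}
where $E^N$ and $\Gamma^N$ refer to $u^N$. In particular $\cD E^N\le k\|u_0\|_2^2$. Convolving with $\ell$ gives $E^N\le\|u_0\|_2^2$, so $u^N$ is global. By~\eqref{intN} and~\eqref{scalar},
\begin{equation}\label{mildN}
u^N(t)=S(t)P_Nu_0+\int_0^tP_NK(t-s)\star(u^N)^2(s)\,ds .
\end{equation}

Fix $T>0$. For the rest of the proof constants may depend on $T$. We also allow $N=+\infty$, with $u^\infty$ any given solution of~\eqref{mild}; in that case constants may depend on $\sup_{[0,T]}\|u^\infty\|_2$.

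Let $m_0(t):=\int_\R|r_\theta(t,\lambda(\xi))|\,|\hat u_0(\xi)|\,d\xi$. By~\eqref{short}, $t^{1/3}m_0(t)\le C\|u_0\|_2$. Since $m_0$ is bounded when $\hat u_0\in L^1(\R)$, a density argument shows that $t^{1/3}m_0(t)\to0$ as $t\to0$. By interpolation, $\|S(t)P_Nu_0\|_4\le Ct^{-1/6}$. Then~\eqref{mildN} and~\eqref{short} give $\|u^N(t)\|_4\le Ct^{-1/6}$, whence $\|(u^N)^2(t)\|_{4/3}\le Ct^{-1/6}$. Using~\eqref{mildN} once more,
\begin{equation}\label{m}
\|u^N(t)\|_\infty\le m(t):=m_0(t)+Ct^{-1/9}.
\end{equation}

We record the following fact:
\begin{equation}\label{fact}
\begin{gathered}
\text{if $0\le h_j(t)\le Ct^{-2/3}$ and $h_j\to0$ pointwise,}\\
\text{then $h_j*m\to0$ uniformly on $(0,T]$.}
\end{gathered}
\end{equation}
Indeed, for every $\delta>0$ we have $h_j*m\le C\sup_{s\le\delta}s^{1/3}m(s)+C_\delta\|h_j\|_{L^1(0,T)}$.

For $N<N'\le+\infty$ let $d(t):=\|u^N(t)-u^{N'}(t)\|_2$ and $h_N(t):=\sup_{|\xi|>N}|\hat K(t,\xi)|$. From~\eqref{mildN}, \eqref{short} and~\eqref{m},
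\[
d(t)\le\|(I-P_N)u_0\|_2+C\,(h_N*m)(t)+C\int_0^t(t-s)^{-2/3}m(s)\,d(s)\,ds .
\]
We multiply by $e^{-jt}$ and take the supremum over $[0,T]$. For a fixed large $j$, the last term is absorbed by the left-hand side, thanks to~\eqref{fact} applied to $e^{-jt}t^{-2/3}$. By Lemma~\ref{lem:symbol}, \eqref{fact} also applies to $h_N$. Thus $\sup_{[0,T]}d\to0$ as $N\to+\infty$, uniformly in $N'$.

Consequently $u^N$ converges in $C([0,T];L^2(\R))$ to a function $u$, and every solution coincides with $u$. Dominated convergence in~\eqref{mildN} gives~\eqref{mild}, and the bounds on $u^N$ pass to the limit. Finally, \eqref{intN} yields
\begin{equation}\label{int}
u-u_0+k*(u-\theta u_0)+1*\cN[u]=0\qquad\text{in }H^{-3}(\R),
\end{equation}
so the equation holds in the sense of distributions.
\end{proof}

The next lemma collects what we need from the energy inequality.

\begin{lemma}\label{lem:energy}
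The solution $u$ satisfies, for all $t$, $T>0$,
\begin{equation}\label{E1}
E(t)\le\ell(t)\,\|u_0\|_2^2+2\theta\int_0^t\ell(t-s)\,k(s)\,\langle u(s),u_0\rangle\,ds
\end{equation}
and
\begin{equation}\label{E2}
\int_0^T\Gamma(t)\,dt\le C\,(1+\sqrt T).
\end{equation}
Moreover, if $\theta=1$, $\gamma\in(0,1]$ and $L>0$, then
\begin{equation}\label{E3}
2\langle u,u_0\rangle\le L\ell^\gamma\ \text{ on }[0,T]\qquad\Longrightarrow\qquad E\le L\ell^\gamma\ \text{ on }[0,T].
\end{equation}
\end{lemma}

\begin{proof}
To obtain~\eqref{E1}, we convolve~\eqref{energy} with $\ell$, use~\eqref{Dinv} and let $N\to+\infty$. To obtain~\eqref{E2}, we integrate~\eqref{energy} over $(0,T)$ and use Fatou's lemma.

We turn to~\eqref{E3}. By~\eqref{D}, concavity and~\eqref{ell},
\[
\cD(\ell^\gamma)\ge\gamma\,\ell^{\gamma-1}\,\cD\ell=0 .
\]
Fix $\e>0$ and let $W:=L\ell^\gamma+\e$, so that $\cD W\ge0$. For large $N$ we have $2\langle u^N,u_0\rangle\le W$ on $[0,T]$. Then $y:=E^N-W$ satisfies $y(0)\le0$ and, by~\eqref{energy}, $\cD y\le-ky$. If $y$ had a positive maximum over $[0,T]$ at some $t>0$, then~\eqref{D} would give $\cD y(t)\ge k(t)y(t)>0$, a contradiction. Hence $E^N\le W$. We conclude by letting $N\to+\infty$ and then $\e\to0$.
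\end{proof}

Next we separate the frequencies near $\pm\xi_0$ from the others. We write $u=v+w$, where
\[
v:=\Pi u=\Pi S(t)u_0+v_*,\qquad w:=(I-\Pi)u=(I-\Pi)S(t)u_0+w_* ,
\]
so that $u=S(t)u_0+v_*+w_*$. Outside the resonant case $v=v_*=0$. Let
\[
\kappa(t):=t^{-17/18}\quad\text{for }t\le1,\qquad\kappa(t):=t^{-5/4}\quad\text{for }t>1 .
\]
Since $\|u^2\|_{4/3}\le\|u\|_2^{3/2}\|u\|_\infty^{1/2}$, Lemma~\ref{lem:kernel} gives
\begin{align}
\|w_*\|_\infty&\le C\,\kappa*\big(\|u\|_2^{3/2}\|u\|_\infty^{1/2}\big),\label{w1}\\
\|w_*\|_2&\le C\,\kappa*\big(\|u\|_2^2+\|u\|_2\|u\|_\infty\big).\label{w2}
\end{align}
For~\eqref{w2} we used the bound on $\|\hat K\|_\infty$ when $t-s\le1$, and the bound on $\|K_0\|_2$ otherwise. Splitting the convolution at $t/2$ shows that, for $g\ge0$ and $a\in[0,1]$,
\begin{equation}\label{conv}
\int_0^1g\le L,\quad g(s)\le Ls^{-a}\ \text{ for }s\ge1
\qquad\Longrightarrow\qquad(\kappa*g)(t)\le CLt^{-a}\ \text{ for }t\ge2 .
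\end{equation}
Whenever we use~\eqref{conv}, the integrability on $(0,1)$ and the bounds for $t\in[1,2]$ are provided by Theorem~\ref{thm:exist}.

The norms of $K_1$ are not integrable in time, but there is a cancellation. Since $\Omega+\Omega$ does not meet $\Omega$, we have $K_1\star v^2=0$, and therefore
\begin{equation}\label{v}
v_*(t)=\int_0^tK_1(t-s)\star F(s)\,ds,\qquad F:=u^2-v^2=(u+v)\,w .
\end{equation}
The projection $\Pi$ is bounded on $L^4(\R)$ by the M.~Riesz theorem, so
\begin{equation}\label{F}
\|F\|_1\le2\|u\|_2\|w\|_2,\qquad\|F\|_{4/3}\le C\|u\|_4\|w\|_2 .
\end{equation}

\begin{lemma}\label{lem:bounded}
Let $\theta\in\{0,1\}$ and $u_0\in L^2(\R)$. Then $\sup_{t\ge1}\|u(t)\|_\infty<+\infty$. If $\|u(t)\|_2\to0$ as $t\to+\infty$, then $\|u(t)\|_\infty\to0$. If $\|u(t)\|_2\le Ct^{-a}$ for $t\ge1$, with $a\in(0,1/4]$, then $\|u(t)\|_\infty\le Ct^{-a}$ for $t\ge1$.
\end{lemma}

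\begin{proof}
Since $\Omega$ is bounded, $\|v\|_\infty\le C\|u\|_2$. By~\eqref{long0} and~\eqref{w1}, for $t\ge1$,
\begin{equation}\label{infty}
\|u(t)\|_\infty\le C\|u(t)\|_2+Ct^{-1/4}+C\,\kappa*\big(\|u\|_2^{3/2}\|u\|_\infty^{1/2}\big)(t).
\end{equation}
By~\eqref{conv}, the finite quantity $B(T):=\sup_{[1,T]}\|u\|_\infty$ satisfies $B(T)\le C+CB(T)^{1/2}$. Hence it is bounded uniformly in $T$. The other two claims now follow from~\eqref{infty}, by dominated convergence and by~\eqref{conv} respectively.
\end{proof}

The following lemma is the only place where rigidity is used.

\begin{lemma}\label{lem:first}
Under the assumptions of Theorem~\ref{thm:main}, we have $E(t)\to0$ as $t\to+\infty$. If also $u_0\in L^1(\R)$, then $E(t)\le Ct^{-1/96}$ for $t\ge1$.
\end{lemma}

\begin{proof}
Let $T\ge1$. We divide $[T,2T]$ into $n:=\lceil\sqrt T\rceil$ intervals $I$ of length $\tau:=T/n$, which is comparable to $\sqrt T$. For each of them we set
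\[
\phi_I:=\frac1\tau\int_Iu(t)\,dt,\qquad V_I:=\frac1\tau\int_I\|u(t)-\phi_I\|_2^2\,dt .
\]
Since $|k'(t-s)|\ge c\,\tau^{-3/2}$ for $s<t$ in $I$,
\[
V_I=\frac1{\tau^2}\iint_{s,t\in I,\ s<t}\|u(t)-u(s)\|_2^2\,ds\,dt\le C\tau^{-1/2}\int_I\Gamma(t)\,dt .
\]
Summing and using~\eqref{E2},
\begin{equation}\label{var}
\frac1n\sum_IV_I\le CT^{-1/4}.
\end{equation}

Let $I=[t_1,t_2]$. Subtracting the identities~\eqref{int} at $t_2$ and at $t_1$, we find that $\cN[\phi_I]=f_I+(h_I)_x$, where
\[
f_I:=-\frac1\tau\Big[u+k*(u-u_0)\Big]_{t_1}^{t_2},\qquad h_I:=-\frac1{2\tau}\int_I\big(u(t)-\phi_I\big)^2\,dt .
\]
As $k$ is decreasing, $\int_0^{t_1}|k(\sigma+\tau)-k(\sigma)|\,d\sigma\le\int_0^\tau k$. Hence the increment of $k*(u-u_0)$ over $I$ has $L^2$ norm at most $4\|u_0\|_2\int_0^\tau k$, and
\[
\|f_I\|_2\le C\tau^{-1/2}\le CT^{-1/4}.
\]
With $B:=\sup_{t\ge1}\|u(t)\|_\infty$, which is finite by Lemma~\ref{lem:bounded}, we also have
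\[
\|h_I\|_2\le BV_I^{1/2},\qquad\|\phi_I\|_\infty\le B,\qquad\|\phi_I\|_2\le\|u_0\|_2 .
\]
Then~\eqref{rigid}, \eqref{var} and Jensen's inequality give $\frac1n\sum_I\|\phi_I\|_\infty\le CT^{-1/32}$. Consequently, for every $\psi\in L^1(\R)\cap L^2(\R)$,
\[
\frac1T\int_T^{2T}|\langle u(t),\psi\rangle|\,dt
\le\frac1n\sum_I\Big(\|\phi_I\|_\infty\|\psi\|_1+V_I^{1/2}\|\psi\|_2\Big)
\le\frac{C\,(\|\psi\|_1+\|\psi\|_2)}{T^{1/32}}.
\]

Let $J(t):=\frac1t\int_0^t|\langle u(s),u_0\rangle|\,ds$. Summing over dyadic intervals, we get $J(t)\le Ct^{-1/32}$ for $t\ge1$ when $u_0\in L^1(\R)$. In general, approximating $u_0$ in $L^2$ by such functions $\psi$, we get $J(t)\to0$. Finally, by~\eqref{E1}, \eqref{ell}, H\"older's inequality with exponents $3$ and $3/2$, and the bound $|\langle u,u_0\rangle|\le\|u_0\|_2^2$,
\[
E(t)\le Ct^{-1/2}+C\int_0^1\frac{|\langle u(t\sigma),u_0\rangle|}{\sqrt{\sigma(1-\sigma)}}\,d\sigma\le Ct^{-1/2}+CJ(t)^{1/3}.
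\]
Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first claim follows from Lemmas~\ref{lem:first} and~\ref{lem:bounded}. From now on $u_0\in L^1(\R)\cap L^2(\R)$.

\medskip\noindent{\em Step 1. Improving the exponent.}
By the same lemmas, the estimate
\begin{equation}\label{a}
\|u(t)\|_\infty\le Ct^{-a}\qquad\text{for all }t\ge1
\end{equation}
holds with $a=1/192$. Suppose that it holds for some $a\in(0,1/4]$. Since
\begin{equation}\label{pair}
\langle u(t),u_0\rangle\le\min\big\{\|u_0\|_2^2,\ \|u_0\|_1\|u(t)\|_\infty\big\},
\end{equation}
the comparison~\eqref{E3} with $\gamma=2a$ gives $E(t)\le C(1+t)^{-a}$. Then~\eqref{w1}, \eqref{w2}, \eqref{conv} and~\eqref{lin} give
\[
\|w(t)\|_2\le C(1+t)^{-a}\quad\text{for }t\ge0,\qquad\|w_*(t)\|_\infty\le Ct^{-5a/4}\quad\text{for }t\ge2.
\]
By~\eqref{v}, \eqref{F} and~\eqref{long1} with $p=\infty$, for $t\ge2$,
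\[
\|v_*(t)\|_\infty\le C\int_0^t\frac{(1+s)^{-3a/2}}{1+t-s}\,ds\le Ct^{-3a/2}\log t\le Ct^{-5a/4}.
\]
In view of~\eqref{lin}, we conclude that~\eqref{a} holds with $5a/4$ in place of $a$. After finitely many iterations it holds with $a=1/4$. For this value the estimates above read
\begin{equation}\label{quarter}
\|u(t)\|_\infty\le Ct^{-1/4}\quad\text{for }t\ge1,\qquad E(t)+\|w(t)\|_2\le C(1+t)^{-1/4}\quad\text{for }t\ge0 .
\end{equation}

\medskip\noindent{\em Step 2. The optimal exponent.}
For $T\ge2$ let
\[
X:=1+\sup_{1\le t\le T}\sqrt t\,\|u(t)\|_\infty<+\infty .
\]
The constants in this step do not depend on $T$. By~\eqref{pair} and~\eqref{E3} with $\gamma=1$,
\begin{equation}\label{EX}
E(t)\le CX(1+t)^{-1/2}\qquad\text{on }[0,T].
\end{equation}
Hence $\|u(s)\|_4\le E(s)^{1/4}\|u(s)\|_\infty^{1/2}\le CX^{3/4}s^{-3/8}$ on $[1,T]$. By Theorem~\ref{thm:exist}, the same bound holds on $(0,1)$. From~\eqref{v}, \eqref{F}, \eqref{quarter} and~\eqref{long1} with $p=4$,
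\[
\|v_*(t)\|_\infty\le CX^{3/4}\int_0^t(t-s)^{-7/8}s^{-5/8}\,ds\le CX^{3/4}t^{-1/2}\qquad\text{on }(0,T].
\]
On $[1,T]$, both $E(s)$ and $\|u(s)\|_\infty$ are at most $C\min\{Xs^{-1/2},s^{-1/4}\}$. Therefore
\[
E(s)^{3/4}\|u(s)\|_\infty^{1/2}\le C\,(Xs^{-1/2})^{3/4}(s^{-1/4})^{1/2}=CX^{3/4}s^{-1/2}.
\]
By~\eqref{w1} and~\eqref{conv}, we get $\|w_*(t)\|_\infty\le CX^{3/4}t^{-1/2}$ on $[2,T]$. Together with~\eqref{lin}, these estimates give
\[
X\le C+CX^{3/4}.
\]
Thus $X$ is bounded uniformly in $T$. Recalling~\eqref{EX}, we have proved~\eqref{decay}.

\medskip\noindent{\em Step 3. The profile.}
By~\eqref{decay}, \eqref{w2} and~\eqref{conv}, we have $\|w_*(t)\|_2\le Ct^{-1/2}$ for $t\ge2$. Hence, by~\eqref{linprof},
\begin{equation}\label{wprof}
\|w(t)-U_0(t)\|_2=o(t^{-1/4}).
\end{equation}
We claim that
\begin{equation}\label{vsmall}
\|v_*(t)\|_2=o(t^{-1/4}).
\end{equation}
Only the resonant case needs a proof. The sizes of $v$ and $w$ give just $O(t^{-1/4})$, so we must use that they move in opposite directions.

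If $\|G(s)\|_1\le Cs^{-1/2}$ for all $s>0$, then~\eqref{long1}, the substitution $s=t\sigma$ and Fatou's lemma give
\begin{equation}\label{limsup}
\limsup_{t\to+\infty}t^{1/4}\Big\|\int_0^tK_1(t-s)\star G(s)\,ds\Big\|_2\le C_1\limsup_{s\to+\infty}\sqrt s\,\|G(s)\|_1 ,
\end{equation}
with $C_1$ depending only on $\beta$. Let $w^\flat:=P_{\xi_0/4}w$. Then $K_1\star(w^\flat)^2=0$. By~\eqref{wprof} and the bound $|\hat\Phi(\eta)|\le C/|\eta|$, we have $\|w-w^\flat\|_2=o(s^{-1/4})$, and so $\|w^2-(w^\flat)^2\|_1=o(s^{-1/2})$. Since $F=2vw+w^2$, it follows from~\eqref{v} and~\eqref{limsup} that
\begin{equation}\label{vw}
v_*(t)=2\int_0^tK_1(t-s)\star(vw)(s)\,ds+o(t^{-1/4})\qquad\text{in }L^2(\R).
\end{equation}

For $y\in[0,+\infty)$ let
\[
\Theta(y):=\limsup_{t\to+\infty}t^{1/4}\|v(t)\|_{L^2(y\sqrt t,+\infty)},
\]
which is finite by~\eqref{decay}, and let $\Theta(+\infty):=0$. Since $U_1$ vanishes for $x>0$, by~\eqref{linprof} we may replace $v$ by $v_*$ in this definition.

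Fix $0\le y<y'\le+\infty$ and write $(vw)(s)=G_+(s)+G_-(s)$, where $G_+(s)$ is the part supported in $\{x>y\sqrt s\}$. For $x>y\sqrt t$ and $s<t$, the value of $K_1(t-s)\star G_-(s)$ at $x$ involves only the restriction of $K_1(t-s)$ to $(0,+\infty)$. By~\eqref{left}, \eqref{long1} and dominated convergence, the contribution of $G_-$ to~\eqref{vw} is $o(t^{-1/4})$ in $L^2(y\sqrt t,+\infty)$. On the other hand,
\[
\|G_+(s)\|_1\le\|v(s)\|_{L^2(y\sqrt s,+\infty)}\|w(s)\|_{L^2(y\sqrt s,\,y'\sqrt s)}+\|v(s)\|_{L^2(y'\sqrt s,+\infty)}\|w(s)\|_2 .
\]
Hence~\eqref{limsup} and~\eqref{wprof} yield
\begin{equation}\label{Theta}
\Theta(y)\le2C_1|M_0|\Big(\Theta(y)\,\|\Phi\|_{L^2(y,y')}+\Theta(y')\,\|\Phi\|_2\Big).
\end{equation}
Choose $0=y_0<y_1<\dots<y_n=+\infty$ such that $2C_1|M_0|\,\|\Phi\|_{L^2(y_{j-1},y_j)}\le1/2$ for all $j$. By~\eqref{Theta}, $\Theta(y_j)=0$ implies $\Theta(y_{j-1})=0$. Thus $\Theta(0)=0$. Since $U_0$ vanishes for $x<0$, this and~\eqref{wprof} give
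\[
\|(vw)(s)\|_1\le\|v\|_{L^2(0,+\infty)}\|w\|_2+\|v\|_2\|w\|_{L^2(-\infty,0)}=o(s^{-1/2}).
\]
Now~\eqref{vsmall} follows from~\eqref{vw} and~\eqref{limsup}.

Combining~\eqref{linprof}, \eqref{wprof} and~\eqref{vsmall}, we obtain~\eqref{profile} for $p=2$. The other values of $p$ follow by interpolation with the $L^\infty$ bound in~\eqref{decay}. Finally, $U_0U_1=0$ and $\sqrt t\,\|U_0(t)\|_2^2=M_0^2\|\Phi\|_2^2$, while $\sqrt t\,\|U_1(t)\|_2^2\to|M_1|^2\|\Phi\|_2^2$ by the Riemann--Lebesgue lemma. Since $\|\Phi\|_2^2=1/\sqrt{2\pi}$, we get~\eqref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RL}]
For $\theta=0$, formula~\eqref{E1} reads $E\le\ell\,\|u_0\|_2^2$. By Lemma~\ref{lem:bounded},
\[
\|u(t)\|_2+\|u(t)\|_\infty\le Ct^{-1/4}\qquad\text{for }t\ge1 .
\]
We improve this twice by means of~\eqref{w1}--\eqref{F}, \eqref{long1} and~\eqref{lin}. Below, $t\ge2$ and $s>0$.

First, $\|w_*(t)\|_2+\|w_*(t)\|_\infty\le Ct^{-1/2}$. Hence $\|w(s)\|_2\le C(1+s)^{-1/2}$ and $\|F(s)\|_1\le C(1+s)^{-3/4}$, so that
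\[
\|v_*(t)\|_\infty\le C\|v_*(t)\|_2\le C\int_0^t(t-s)^{-3/4}s^{-3/4}\,ds\le Ct^{-1/2}.
\]
Therefore $\|u(t)\|_2+\|u(t)\|_\infty\le Ct^{-1/2}$.

With this new bound, $\|w_*(t)\|_2+\|w_*(t)\|_\infty\le Ct^{-1}$. Hence $\|w(s)\|_2\le C(1+s)^{-3/4}$ and $\|F(s)\|_1\le C(1+s)^{-5/4}$. For $p\in\{2,\infty\}$ it follows that
\[
\|v_*(t)\|_p\le C\int_0^t(1+t-s)^{-1+\frac1{2p}}(1+s)^{-5/4}\,ds\le Ct^{-1+\frac1{2p}}.
\]
Together with~\eqref{lin}, this proves the upper bounds.

For the lower bound we note that
\[
\|u(t)\|_2\ge\|w(t)\|_2\ge\|(I-\Pi)S(t)u_0\|_2-Ct^{-1}.
\]
By Plancherel's theorem, the substitution $\xi=\eta/\sqrt t$, \eqref{sym3} and Fatou's lemma, we conclude that $\liminf_{t\to+\infty}t^{3/4}\|u(t)\|_2\ge|M_0|\,\|\Psi\|_2$.
\end{proof}

It remains to check rigidity in the three cases of Section~\ref{sec:app}. Let $\phi$, $f$ and $h$ be as in~\eqref{rigid}, and set $\eta:=\|f\|_2+\|h\|_2$. Constants may now depend on $A$, $B$, $\beta$ and $\mu$. Since $\|\phi\|_\infty\le B$, it suffices to consider $\eta\le\eta_0$, with $\eta_0\in(0,1]$ as small as we wish. The equation for $\phi$ reads
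\begin{equation}\label{stat}
\lambda(\xi)\,\hat\phi=\hat f+i\xi\,\big(\hat h-\tfrac12\widehat{\phi^2}\big),\qquad\text{with }\|\phi^2\|_2\le AB .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:visc}]
Since $|\lambda(\xi)|\ge\mu\xi^2$, formula~\eqref{stat} shows that $\phi\in H^1(\R)$. We multiply~\eqref{stat} by the conjugate of $\hat\phi$, take real parts and integrate. As $\int_\R\phi^2\phi'=0$, we obtain
\[
\mu\|\phi'\|_2^2=\langle f,\phi\rangle-\langle h,\phi'\rangle\le A\eta+\eta\,\|\phi'\|_2 .
\]
Hence $\|\phi'\|_2\le C\eta^{1/2}$, and $\|\phi\|_\infty^2\le\|\phi\|_2\|\phi'\|_2\le C\eta^{1/2}$. This is~\eqref{rigid}, and Theorem~\ref{thm:main} applies.
\end{proof}

When $\mu=0$ we have $|\lambda(\xi)|\ge c|\xi|^3$ for large $|\xi|$, so~\eqref{stat} gives $\|\phi\|_{H^2(\R)}\le C$. We use the two first integrals of the stationary equation, namely
\[
G:=\phi+\beta\phi''+\tfrac12\phi^2-h\qquad\text{and}\qquad H:=\tfrac\beta2(\phi')^2+\tfrac12\phi^2+\tfrac16\phi^3 .
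\]
We have $\|G\|_2\le C$ and $G'=f$, whence
\begin{equation}\label{G}
\|G\|_\infty\le C\eta^{1/2}.
\end{equation}
Moreover $H$ vanishes at infinity and $H'=(G+h)\phi'$. Integrating by parts,
\begin{equation}\label{H}
|H(x)|=\Big|G(x)\phi(x)+\int_{-\infty}^x(h\phi'-f\phi)\Big|\le C\eta^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:grav}]
Since $\beta>0$, at every point where $|\phi|\le1$ we have $H\ge\phi^2/3$. By~\eqref{H}, $|\phi|\le C\eta^{1/4}$ at such points. If $\eta_0$ is small, it follows that $|\phi|$ never takes the value $1$. As $\phi$ is continuous and vanishes at infinity, $|\phi|<1$ on $\R$. Thus $\|\phi\|_\infty\le C\eta^{1/4}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
A direct computation gives $Q+\beta Q''+\frac12Q^2=0$, so that $\cN[Q]=0$. Hence rigidity fails for $A\ge\|Q\|_2$. Also, by~\eqref{scalar}, $u(t)\equiv Q$ solves~\eqref{eq}.

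Let $A<\|Q\|_2$. We claim that $\|\phi\|_\infty\le1$ if $\eta_0$ is small. Otherwise, after translations, there are admissible functions $\phi_j$ with $\eta_j\to0$ and $|\phi_j(0)|\ge1$. A subsequence converges weakly in $H^2(\R)$ and locally uniformly to some $\phi_\infty\ne0$ with $\|\phi_\infty\|_2\le A$. By~\eqref{G},
\[
\phi_\infty+\beta\phi_\infty''+\tfrac12\phi_\infty^2=0 .
\]
The function $H$ associated with $\phi_\infty$ therefore vanishes identically. At a maximum point of $|\phi_\infty|$ we have $\phi_\infty'=0$, and hence $\phi_\infty=-3$. By uniqueness for ordinary differential equations, $\phi_\infty$ is a translate of $Q$. This contradicts $A<\|Q\|_2$ and proves the claim.

Now let $b:=\sqrt{|\beta|}$ and $R(x):=e^{-|x|/b}/(2b)$. The function $R$ is the fundamental solution of $1+\beta\partial_x^2$ and has integral one. Since $\phi=R\star(G+h-\frac12\phi^2)$ and $\|\phi\|_\infty\le1$,
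\[
\|\phi\|_\infty\le\|G\|_\infty+\|R\|_2\|h\|_2+\tfrac12\|\phi\|_\infty .
\]
By~\eqref{G}, $\|\phi\|_\infty\le C\eta^{1/2}\le C\eta^{1/4}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
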